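\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Lt}{\mathbb L_2}
\newcommand{\e}{\varepsilon}
\newcommand{\A}{\mathcal A_{\alpha,r}(L)}

\begin{document}
\title{A short proof of sharp optimality\\ for density deconvolution with dominating bias}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a density whose Fourier transform is square integrable with weight $\exp(2\alpha|u|^r)$ from a sample corrupted by additive noise with characteristic function of order $\exp(-\beta|u|^s)$. For $0<r<s\le2$, Butucea and Tsybakov proved that a kernel estimator is asymptotically minimax, constant included, for the pointwise and the $\Lt$ risks, and that it can be made adaptive if $r<s/2$. We give a short self-contained proof of this theorem. The lower bounds come from hypotheses of the form $p(1\pm g)$, where $p$ is a band-limited density and $g$ is a mixture of high-frequency cosines. One lemma treats both risks, and each exact constant then follows from an elementary inequality. The proof covers all $0<r<s<\infty$, and it uses one derivative of the characteristic function of the noise instead of two.
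\end{abstract}

\noindent{\bf Short title:} Sharp deconvolution: a short proof

\section{Introduction}

Let the data be
\[
Y_i=X_i+\e_i,\qquad i=1,\dots,n,
\]
where all the variables $X_i,\e_i$ are independent, the $X_i$ have an unknown density $f$ on $\R$, and the $\e_i$ have a known density $f^\e$. The goal is to estimate $f$.

Write $\Phi^g(u)=\int g(x)e^{iux}dx$ for the Fourier transform of $g$, and $\Phi^\e$ for that of $f^\e$. Given $\alpha,r,L>0$, put
\[
\|g\|_*^2=\frac1{2\pi}\int|\Phi^g(u)|^2e^{2\alpha|u|^r}du,
\]
and let $\A$ be the set of probability densities $f$ with $\|f\|_*^2\le L$. If $\|g\|_*<\infty$, then $\Phi^g$ is integrable, and we always take the continuous version of $g$. The decay of $\Phi^\e$ is described as follows.

\medskip
\noindent{\bf Assumption (N).} {\it For some $\beta,s,u_0,b_{\min},b_{\max}>0$ and $\gamma,\gamma'\in\R$,}
\begin{equation}\label{N}
b_{\min}|u|^\gamma e^{-\beta|u|^s}\le|\Phi^\e(u)|\le b_{\max}|u|^{\gamma'}e^{-\beta|u|^s},\qquad |u|\ge u_0 .
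\end{equation}

The quality of an estimator $\tilde f_n$ is measured by
\[
R_n(\tilde f_n)=\sup_{f\in\A}E_f\|\tilde f_n-f\|^2 ,
\]
where either $\|g\|=|g(x)|$ for a fixed $x\in\R$ (the {\it pointwise risk}) or $\|g\|=\|g\|_2$ (the {\it $\Lt$ risk}). Unless one risk is singled out, every statement below is made for both. We assume $r<s$ throughout.

Kernel deconvolution goes back to Carroll and Hall (1988) and Stefanski and Carroll (1990). Under noise of the type (\ref{N}), densities of finite smoothness can be estimated only at logarithmic rates (Fan (1991)), and Efromovich (1997) found the exact constants for periodic Sobolev classes. Pensky and Vidakovic (1999) obtained faster rates for supersmooth densities. The exact asymptotics of both minimax risks on $\A$ were determined by Butucea and Tsybakov (2004), henceforth BT, for $r<s\le2$; explicit expansions of the rates are given by Lacour (2006). Our purpose is to give a simpler proof of the main result of BT, their Theorem~5, which is contained in Theorem~\ref{main} below.

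The difficulty lies in the lower bound. BT add to a stable density a perturbation defined through a smooth two-parameter cut-off in the frequency domain. They bound the stable density from below using Zolotarev's integral representation, and prove the positivity of the hypotheses by three integrations by parts. Each risk has its own perturbation, for which four properties are checked, and the constants emerge after a further passage to the limit in the cut-off parameters. Butucea, Gu\c{t}\u{a} and Artiles (2007) adapt this scheme to quantum tomography.

We perturb by multiplication instead. The hypotheses are $p(1\pm g)$, where $p$ is an explicit density with spectrum in a short interval $[-\delta,\delta]$, and $g$ is any mixture of cosines of high frequency. They are nonnegative as soon as $|g|\le1$. Multiplication by $p$ also provides all the regularity that the $\chi^2$ bound requires, while it moves frequencies by at most $\delta$. Hence no smoothness of the mixing measure is needed, and we may use the extremal ones directly: a single frequency for the $\Lt$ risk, and a sharply truncated exponential for the pointwise risk. As a by-product, the restriction $s\le2$ and the condition of BT on the second derivative of $\Phi^\e$ disappear.

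Several ingredients are borrowed. The bandwidths are those of BT, and Sections~2 and~3 are a condensed form of their upper bound. From BT we also keep the plan of testing two hypotheses that differ only slightly beyond the cut-off frequency, the exponential shape of the pointwise perturbation, and the use of Plancherel's formula with a polynomial weight to bound the $\chi^2$-divergence. The two-point method is due to Le Cam (1973). The closest precedent we know for our hypotheses is in Hall and Meister (2007, Theorem~4.3). They modulate one component of a widely dilated density by a single cosine, to obtain rates when $\Phi^\e$ has zeros, and they too use only one derivative of $\Phi^\e$. See also Meister (2009, Chapter~2) for Fej\'er-type perturbations of a Cauchy density. The link between worst-case bias and hardest subproblems is familiar from Donoho (1994). What we add is Lemma~\ref{key}, which holds for an arbitrary mixture and loses nothing in the constant, and the two short computations that follow it. No result of these papers is used without proof.

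\section{Bias and variance of the kernel estimator}

Suppose that $\Phi^\e$ has no zeros. For a bandwidth $h>0$, put $T=1/h$ and
\begin{equation}\label{est}
\hat f_{n,T}(x)=\frac1{2\pi}\int_{-T}^{T}e^{-iux}\,\frac{\hat\Phi_n(u)}{\Phi^\e(u)}\,du,
\qquad \hat\Phi_n(u)=\frac1n\sum_{j=1}^ne^{iuY_j}.
\end{equation}
This is the kernel estimator $(nh)^{-1}\sum_jK_n((x-Y_j)/h)$ of BT, for which $\Phi^{K_n}(u)=I(|u|\le1)/\Phi^\e(u/h)$. Define
\[
B_0(T)=\frac L\pi\int_T^\infty e^{-2\alpha u^r}du,\qquad B_2(T)=Le^{-2\alpha T^r},
\]
and let $B$ stand for $B_0$ in the case of the pointwise risk and for $B_2$ in the case of the $\Lt$ risk.

\begin{proposition}\label{bias}
If $\|g\|_*^2\le L$ and $\Phi^g=0$ on $[-T,T]$, then $\|g\|^2\le B(T)$. In particular, $\|E_f\hat f_{n,T}-f\|^2\le B(T)$ for all $f\in\A$.
\end{proposition}

\begin{proof}
Fourier inversion with the Cauchy--Schwarz inequality, and Plancherel's formula, give respectively
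\[
|g(x)|^2\le\|g\|_*^2\,\frac1{2\pi}\int_{|u|>T}e^{-2\alpha|u|^r}du,\qquad
\|g\|_2^2\le\|g\|_*^2\,e^{-2\alpha T^r}.
\]
Since $E_f\hat\Phi_n=\Phi^f\Phi^\e$, the function $f-E_f\hat f_{n,T}$ has Fourier transform $\Phi^f(u)I(|u|>T)$, and the second claim follows.
\end{proof}

A rough bound on the variance is enough.

\begin{proposition}\label{var}
Suppose that $\Phi^\e$ has no zeros and satisfies the left inequality in (\ref{N}). There is a constant $C$, depending only on $f^\e$, such that for all densities $f$ and all $T\ge1$,
\[
E_f\|\hat f_{n,T}-E_f\hat f_{n,T}\|^2\le Cn^{-1}T^{2|\gamma|+2}e^{2\beta T^s}.
\]
\end{proposition}

\begin{proof}
Let $Z=\hat f_{n,T}-E_f\hat f_{n,T}$. The variance of $\hat\Phi_n(u)$ is at most $1/n$, so
\[
E_f\|Z\|_2^2\le\frac1{2\pi n}\int_{-T}^T|\Phi^\e(u)|^{-2}du .
\]
By (\ref{N}) and the continuity of $\Phi^\e$, the integrand is at most a constant times $T^{2|\gamma|}e^{2\beta T^s}$. Finally, $\Phi^Z$ vanishes outside $[-T,T]$, so $|Z(x)|^2\le(T/\pi)\|Z\|_2^2$ by the Cauchy--Schwarz inequality.
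\end{proof}

\section{Bandwidths and upper bounds}

Let $\ell=(\log n)/(2\beta)$. For large $n$, define $T_*=1/h_*$ and $T_{\mathbf a}=1/h^{\mathbf a}$ by
\begin{equation}\label{T}
2\beta T_*^s+2\alpha T_*^r=\log n-(\log\log n)^2,\qquad T_{\mathbf a}^s=\ell-\sqrt\ell .
\end{equation}
The second choice does not involve $\alpha,r,L$. The first equation gives $T_*^s\le\ell$, and then
\begin{equation}\label{Tasy}
T_*^s=\ell-O(\ell^{r/s}).
\end{equation}
The normalizing sequence is
\[
\psi_n^2=
\begin{cases}
\dfrac{L}{2\pi\alpha r}\,h_*^{r-1}\exp(-2\alpha/h_*^r)&\text{for the pointwise risk},\\[2ex]
L\exp(-2\alpha/h_*^r)&\text{for the $\Lt$ risk}.
\end{cases}
\]
By Lemma~\ref{tail} of the Appendix, $B_0(T)\sim L(2\pi\alpha r)^{-1}T^{1-r}e^{-2\alpha T^r}$ as $T\to\infty$. Hence, for both risks and any positive sequence $T_n$,
\begin{equation}\label{stab}
T_n^r-T_*^r\to0\quad\Longrightarrow\quad B(T_n)\sim\psi_n^2 .
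\end{equation}

Logarithmic factors will play no role in the error terms. We write $a_n\lesssim b_n$ if $a_n\le(\log n)^Cb_n$ for all $n\ge n_0$, where $C$ and $n_0$ depend only on $\alpha,r,L$ and $f^\e$.

\begin{theorem}\label{upper}
Let $\alpha,L>0$ and $0<r<s<\infty$. Suppose that $\Phi^\e$ has no zeros and satisfies the left inequality in (\ref{N}). Let $T=T_*$ or, if $r<s/2$, let $T$ be either $T_*$ or $T_{\mathbf a}$. Then
\[
\limsup_{n\to\infty}\psi_n^{-2}R_n(\hat f_{n,T})\le1 .
\]
\end{theorem}

\begin{proof}
We first check that $T\le T_*$ for large $n$ and that $T_*^r-T^r\to0$. Only the case $T=T_{\mathbf a}$, $r<s/2$ needs an argument. In this case (\ref{Tasy}) gives $T_*^s=\ell-o(\sqrt\ell)$, so that for large $n$
\[
0\le T_*^r-T_{\mathbf a}^r\le\ell^{r/s}-(\ell-\sqrt\ell)^{r/s}=O(\ell^{r/s-1/2})\to0 .
\]
By Proposition~\ref{bias} and (\ref{stab}), the squared bias is at most $\psi_n^2(1+o(1))$. By Proposition~\ref{var} and (\ref{T}), the variance is
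\[
\lesssim n^{-1}e^{2\beta T_*^s}=e^{-2\alpha T_*^r}e^{-(\log\log n)^2}\lesssim\psi_n^2\,e^{-(\log\log n)^2}.
\]
It is therefore $o(\psi_n^2)$, because $e^{(\log\log n)^2}$ grows faster than every power of $\log n$.
\end{proof}

\section{Lower bounds and sharp optimality}

For the lower bound we need some regularity of $\Phi^\e$.

\medskip
\noindent{\bf Assumption (ND$_1$).} {\it For some $u_1,b_1>0$ and $\gamma_1\in\R$, the function $\Phi^\e$ is continuously differentiable on $\{|u|\ge u_1\}$, and on this set}
\[
|(\Phi^\e)'(u)|\le b_1|u|^{\gamma_1}e^{-\beta|u|^s},
\]
{\it with $\beta$ and $s$ as in (\ref{N}).}
\medskip

Assumption (ND) of BT requires this bound for the first two derivatives, so it implies (ND$_1$).

\begin{theorem}\label{lower}
Let $\alpha,L>0$ and $0<r<s<\infty$. Under (ND$_1$) and the right inequality in (\ref{N}),
\[
\liminf_{n\to\infty}\psi_n^{-2}\inf_{\tilde f_n}R_n(\tilde f_n)\ge1,
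\]
the infimum being over all estimators.
\end{theorem}

This is proved in Section~5. Together, Theorems~\ref{upper} and~\ref{lower} give the main result.

\begin{theorem}\label{main}
Let $\alpha,L>0$ and $0<r<s<\infty$. Suppose that (N) and (ND$_1$) hold and that $\Phi^\e$ has no zeros. Then, for the pointwise risk at every $x\in\R$ and for the $\Lt$ risk,
\[
\lim_{n\to\infty}\psi_n^{-2}R_n(\hat f_{n,T_*})=\lim_{n\to\infty}\psi_n^{-2}\inf_{\tilde f_n}R_n(\tilde f_n)=1 .
\]
If $r<s/2$, the same holds with $T_{\mathbf a}$ in place of $T_*$.
\end{theorem}

Theorem~5 of BT is the special case where $s\le2$ and (ND) holds. The range $s>2$ is not empty. For $\xi(u)=e^{-u^4}$, the function
\[
(\xi*\xi)(u)=e^{-u^4/8}\int e^{-3u^2v^2-2v^4}dv
\]
is the Fourier transform of the square of a real function. After normalization it is a characteristic function that satisfies the assumptions of Theorem~\ref{main} with $s=4$.

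\section{Proof of Theorem \ref{lower}}

Subtracting $x$ from the observations replaces $f$ by $f(\cdot+x)$, and $\A$ is invariant under translations. For the pointwise risk we may therefore take $x=0$. Throughout this section $n$ is large.

\subsection{The hypotheses}

Let $\kappa=(s-r)/2$ and
\[
U=(T_*^r+T_*^{-\kappa})^{1/r},\qquad \delta=1/\log n,\qquad S=U+2\delta .
\]
These frequencies are so close to $T_*$ that the bias bound is unchanged. Indeed, $U^r-T_*^r\to0$, and $S^r-U^r=O(\delta U^{r-1})\to0$ because $U\sim\ell^{1/s}$ and $r-1<s$. So (\ref{stab}) gives
\begin{equation}\label{S}
B(S)\sim\psi_n^2 .
\end{equation}
On the other hand, $U^s\ge T_*^{s-r}U^r=T_*^s+T_*^\kappa$. Hence, by (\ref{T}),
\begin{equation}\label{U}
ne^{-2\alpha U^r-2\beta U^s}\le\exp\big((\log\log n)^2-2\beta T_*^\kappa\big),
\end{equation}
which tends to $0$ faster than every power of $1/\log n$.

As the base density we take the classical Riesz kernel. Put $\Lambda(u)=(1-|u|/\delta)_+^2$ and
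\[
p(x)=\frac1{2\pi}\int e^{-iux}\Lambda(u)\,du=\frac{2\delta}\pi\,\frac{\delta x-\sin\delta x}{(\delta x)^3}.
\]
The function $(t-\sin t)/t^3$, with value $1/6$ at $0$, is continuous, positive, and equivalent to $t^{-2}$ at infinity. Thus $p$ is a probability density with $\Phi^p=\Lambda$. Since $\delta\le1$, we have, with an absolute constant $c>0$,
\begin{equation}\label{p}
p(x)\ge\frac{c\delta}{1+x^2},\qquad \|p\|_*^2\le\frac{\delta e^{2\alpha}}\pi\to0 .
\end{equation}

Let $\mu=\mu_n$ be a nonzero, finite, positive, symmetric measure carried by $\{|v|\ge U+\delta\}$. Define
\begin{equation}\label{H}
g(x)=\int\cos(vx)\,\mu(dv),\qquad H=pg .
\end{equation}
By Fubini's theorem and the symmetry of $\mu$,
\begin{equation}\label{PhiH}
\Phi^H(u)=\int\Lambda(u-v)\,\mu(dv).
\end{equation}
In particular, $\Phi^H=0$ on $[-U,U]$.

\begin{lemma}\label{key}
Under the assumptions of Theorem~\ref{lower}, for any such measures $\mu$ with $\|H\|_*<\infty$,
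\[
\inf_{\tilde f_n}R_n(\tilde f_n)\ge(1-o(1))\,\frac{L\|H\|^2}{\|H\|_*^2},\qquad n\to\infty .
\]
\end{lemma}

\begin{proof}
The ratio does not change when $\mu$ is multiplied by a positive constant. We may thus assume that $\|H\|_*=\sqrt L-\|p\|_*$, which tends to $\sqrt L$ by (\ref{p}). Put
\[
f_\pm=p\pm H=p(1\pm g),\qquad q=p*f^\e,\qquad W=H*f^\e .
\]
By Lemma~\ref{lecam} of the Appendix, it suffices to show that $f_\pm\in\A$ and that $n\int W^2/q\to0$.

\smallskip
{\it 1. The hypotheses lie in $\A$.} Let $m=\mu(\R)$. Then $mp(0)=H(0)$, and $H(0)^2\le B_0(U)$ by Proposition~\ref{bias}. Since $p(0)\ge c\delta$, we get
\begin{equation}\label{m}
m\lesssim e^{-\alpha U^r}.
\end{equation}
Hence $|g|\le m\le1$ for large $n$, and $f_\pm\ge0$. Moreover, $\int H=\Phi^H(0)=0$ and $\|f_\pm\|_*\le\|p\|_*+\|H\|_*=\sqrt L$.

\smallskip
{\it 2. The hypotheses cannot be distinguished.} From (\ref{p}) and the inequality $1+(x-y)^2\le2(1+x^2)(1+y^2)$ we obtain
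\begin{equation}\label{q}
q(x)\ge\frac{c\delta}{2(1+x^2)}\int\frac{f^\e(y)}{1+y^2}\,dy .
\end{equation}
By (\ref{PhiH}), $\Phi^H$ is bounded by $m$ and is Lipschitz with constant $2m/\delta$. It vanishes on $[-U,U]$, and $U>\max(1,u_0,u_1)$. So $\Phi^W=\Phi^H\Phi^\e$ is locally Lipschitz. By (\ref{N}) and (ND$_1$), with $a=\max(\gamma',\gamma_1)$, almost everywhere
\[
|\Phi^W(u)|+|(\Phi^W)'(u)|\le(3b_{\max}+b_1)\,\frac m\delta\,|u|^ae^{-\beta|u|^s}I(|u|>U).
\]
Using in turn (\ref{q}), Plancherel's formula, the last display, and Lemma~\ref{tail} with (\ref{m}), we find
\begin{align*}
\int\frac{W^2}q&\lesssim\int(1+x^2)W^2(x)\,dx=\frac1{2\pi}\int\Big(|\Phi^W|^2+|(\Phi^W)'|^2\Big)\\
&\lesssim m^2\int_U^\infty u^{2a}e^{-2\beta u^s}du\lesssim e^{-2\alpha U^r-2\beta U^s}.
\end{align*}
By (\ref{U}), $n\int W^2/q\to0$.
\end{proof}

In view of Lemma~\ref{key} and (\ref{S}), Theorem~\ref{lower} will follow once we exhibit, for each risk, a measure $\mu$ such that $\|H\|_*<\infty$ and
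\begin{equation}\label{goal}
\frac{L\|H\|^2}{\|H\|_*^2}\ge B(S).
\end{equation}

\subsection{The pointwise risk}

Take
\[
\mu(dv)=\Big(\int\Lambda\Big)^{-1}e^{-2\alpha(|v|+\delta)^r}I(|v|\ge U+\delta)\,dv .
\]
If $\Lambda(u-v)\ne0$, then $|v|+\delta\ge|u|$. So (\ref{PhiH}) gives $0\le\Phi^H(u)\le e^{-2\alpha|u|^r}$, and therefore
\[
\|H\|_*^2\le\frac1{2\pi}\int\Phi^H=H(0).
\]
Integrating (\ref{PhiH}) in $u$ gives $H(0)=\pi^{-1}\int_S^\infty e^{-2\alpha u^r}du$. Hence
\[
\frac{LH(0)^2}{\|H\|_*^2}\ge LH(0)=B_0(S),
\]
which is (\ref{goal}).

\subsection{The $\Lt$ risk}

Let $\mu$ consist of unit masses at $\pm(U+\delta)$. Then $\Phi^H$ vanishes outside $[-S,S]$, so $\|H\|_*^2\le e^{2\alpha S^r}\|H\|_2^2$. This is (\ref{goal}), and Theorem~\ref{lower} is proved.\hfill$\Box$

\section{Appendix}

We prove the two standard facts used above. The first is Le Cam's two-point bound.

\begin{lemma}\label{lecam}
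Let $f_\pm=p\pm H$ belong to $\A$. Put $q=p*f^\e$ and $W=H*f^\e$, and suppose that $q>0$ and $\chi^2=\int W^2/q<\infty$. Then every estimator satisfies
\[
R_n(\tilde f_n)\ge\|H\|^2\Big(1-\sqrt{e^{n\chi^2}-1}\Big).
\]
\end{lemma}

\begin{proof}
Let $Q_\pm$ and $Q$ be the $n$-fold product densities of $q\pm W$ and $q$. Thus $Q_\pm$ is the density of the sample under $f_\pm$. Since $\int W=0$, we have $\int Q_\pm^2/Q=(1+\chi^2)^n$. By the Cauchy--Schwarz inequality,
\[
\int|Q_\pm-Q|\le\sqrt{(1+\chi^2)^n-1}\le\sqrt{e^{n\chi^2}-1}.
\]
The triangle inequality gives $\|\tilde f_n-f_+\|^2+\|\tilde f_n-f_-\|^2\ge2\|H\|^2$. Averaging the risks at $f_+$ and $f_-$, we obtain
\[
R_n(\tilde f_n)\ge\|H\|^2\int\min(Q_+,Q_-)=\|H\|^2\Big(1-\frac12\int|Q_+-Q_-|\Big),
\]
and the claim follows.
\end{proof}

\begin{lemma}\label{tail}
For $a\in\R$ and $b,\rho>0$, as $T\to\infty$,
\[
\int_T^\infty u^ae^{-bu^\rho}du\sim\frac{T^{a+1-\rho}}{b\rho}\,e^{-bT^\rho}.
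\]
\end{lemma}

\begin{proof}
Both sides tend to $0$, and the ratio of their derivatives tends to $1$. Apply l'H\^opital's rule.
\end{proof}

\section*{References}
{\footnotesize
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Butucea, C., Gu\c{t}\u{a}, M. and Artiles, L. (2007). Minimax and adaptive estimation of the Wigner function in quantum homodyne tomography with noisy data. {\it Ann. Statist.} {\bf 35}, 465--494.
\item Butucea, C. and Tsybakov, A.B. (2004). Sharp optimality for density deconvolution with dominating bias. arXiv:math/0409471. Published in two parts in {\it Theory Probab. Appl.} {\bf 52} (2008). We refer to the arXiv version.
\item Carroll, R.J. and Hall, P. (1988). Optimal rates of convergence for deconvolving a density. {\it J. Amer. Statist. Assoc.} {\bf 83}, 1184--1186.
\item Donoho, D.L. (1994). Statistical estimation and optimal recovery. {\it Ann. Statist.} {\bf 22}, 238--270.
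\item Efromovich, S. (1997). Density estimation for the case of supersmooth measurement error. {\it J. Amer. Statist. Assoc.} {\bf 92}, 526--535.
\item Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. {\it Ann. Statist.} {\bf 19}, 1257--1272.
\item Hall, P. and Meister, A. (2007). A ridge-parameter approach to deconvolution. {\it Ann. Statist.} {\bf 35}, 1535--1558.
\item Lacour, C. (2006). Rates of convergence for nonparametric deconvolution. arXiv:math/0611692.
\item Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. {\it Ann. Statist.} {\bf 1}, 38--53.
\item Meister, A. (2009). {\it Deconvolution Problems in Nonparametric Statistics.} Lecture Notes in Statistics {\bf 193}, Springer.
\item Pensky, M. and Vidakovic, B. (1999). Adaptive wavelet estimator for nonparametric density deconvolution. {\it Ann. Statist.} {\bf 27}, 2033--2053.
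\item Stefanski, L.A. and Carroll, R.J. (1990). Deconvoluting kernel density estimators. {\it Statistics} {\bf 21}, 169--184.
\end{list}}

\end{document}
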